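\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\zz}{\mathfrak z}
\title{Global strong solutions and exponential relaxation for the
two-dimensional compressible Oldroyd-B system with large data}
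\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The compressible Oldroyd-B system with stress diffusion is shown to be
globally well posed on the two-dimensional torus when the shear viscosity
is constant and the bulk viscosity is $\rho^\beta$ with $\beta\ge1$.
No smallness or symmetry is imposed. The fluid density, the polymer
density and the extra stress may all vanish on open sets initially.
The fluid density stays bounded uniformly in time, smooth positive data
generate smooth solutions, and every solution relaxes exponentially to a
constant state. Global well-posedness of the corresponding kinetic
Hookean dumbbell model is obtained as a consequence.
\end{abstract}

\section{Introduction and main results}

Let $\TT=\mathbb R^2/\mathbb Z^2$. On $\TT\times(0,\infty)$ we study the
compressible Oldroyd-B system of Barrett, Lu, and S\"uli~\cite{BLS},
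\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\dv(\rho u)=0,\\
 (\rho u)_t+\dv(\rho u\otimes u)+\nabla P
   =\mu\Delta u+\nabla((\mu+\lambda)\dv u)
     +\dv\sT-\nabla(kL\eta+\zz\eta^2),\\
 \eta_t+\dv(\eta u)=\eps\Delta\eta,\\
 \sT_t+\dv(u\sT)-\nabla u\,\sT-\sT\nabla u^\top
   =\eps\Delta\sT+a(k\eta I-\sT).
\end{cases}
\end{equation}
Here $\rho$ and $u$ are the density and velocity of the solvent, $\eta$ is
the polymer number density, and the symmetric matrix $\sT$ is the extra
stress. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$,
$(\dv\sT)_i=\partial_j\sT_{ij}$ and $\dv(u\sT)=\partial_j(u_j\sT)$.
The viscosities follow the law of Vaigant and Kazhikhov~\cite{VK}:
we assume that
\begin{equation}\label{eq:coeff}
 P=\rho^\gamma,\quad\lambda=\rho^\beta,\qquad
 \gamma>1,\quad\beta\ge1,\qquad
 \mu,\eps,a,k>0,\quad L\ge1,\quad\zz\ge0,
\end{equation}
where $\gamma,\beta,\mu,\eps,a,k,L,\zz$ are constants. We prescribe
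\begin{equation}\label{eq:initial}
 (\rho,\rho u,\eta,\sT)|_{t=0}=(\rho_0,\rho_0u_0,\eta_0,\sT_0),
\end{equation}
and put
\[
 M=\int\rho_0\dx,\qquad m=\int\eta_0\dx,\qquad
 u_*=\frac1M\int\rho_0u_0\dx.
\]
Integrals and norms are taken over $\TT$, $\|\cdot\|_p$ is the $L^p$ norm,
and $\bar v=\int v\dx$. We write $\dot v=D_tv=v_t+u\cdot\nabla v$ and
$\sigma(t)=\min\{1,t\}$.

\begin{theorem}\label{thm:strong}
Assume \eqref{eq:coeff}. Let $q>2$, $0\le\rho_0\in W^{1,q}$ and
$u_0,\eta_0,\sT_0\in H^1$. Suppose that $\eta_0\ge0$, that $\sT_0$ is
symmetric and positive semidefinite, and that $M,m>0$. Then
\eqref{eq:system}--\eqref{eq:initial} has exactly one global solution with
$\rho\ge0$ such that, for all $T<\infty$,
\begin{equation}\label{eq:class}
\begin{aligned}
 &\rho\in C(\TT\times[0,T])\cap L^\infty(0,T;W^{1,q}),\qquad
       \rho u\in C([0,T];L^2),\\
 &u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{2,q}),\\
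 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\qquad\sqrt t\,\dot u\in L^2(0,T;H^1),\\
 &\eta,\sT\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).
\end{aligned}
\end{equation}
It satisfies $\eta\ge0$, $\sT\ge0$, and
\begin{equation}\label{eq:uniform}
\begin{aligned}
 &\operatorname*{ess\,sup}_{t>0}\Bigl(\|\rho\|_\infty+\|(u,\eta,\sT)\|_{H^1}
     +\sigma\|\sqrt\rho\,\dot u\|_2^2+\sigma\|(\eta,\sT)\|_{H^2}^2\Bigr)\\
 &\quad+\int_0^\infty\Bigl(\|\nabla u\|_2^2+\|\sqrt\rho\,\dot u\|_2^2
     +\|(\eta-m,\sT-kmI)\|_{H^2}^2+\sigma\|\dot u\|_{H^1}^2\Bigr)\dt\le C.
\end{aligned}
\end{equation}
Here $C$ is determined by the constants in \eqref{eq:coeff} and by $M$,
$m$, $\|\rho_0\|_\infty$, $\|(u_0,\eta_0,\sT_0)\|_{H^1}$.
If the data are smooth and $\rho_0,\eta_0,\sT_0$ are strictly positive,
then the solution belongs to $C^\infty(\TT\times[0,\infty))$.
\end{theorem}

\begin{theorem}[Large-time behavior]\label{thm:long}
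For $1\le p<\infty$, the solution of Theorem~\ref{thm:strong} satisfies
\begin{equation}\label{eq:decay}
 \|\rho(t)-M\|_p+\|(u-u_*,\eta-m,\sT-kmI)(t)\|_{W^{1,p}}
      \le C_pe^{-c_pt},\qquad t\ge1,
\end{equation}
where $C_p,c_p>0$ depend on $p$ and on the quantities that determine $C$
in \eqref{eq:uniform}. If $\min\rho_0>0$, then also
\begin{equation}\label{eq:positive}
 \inf_{x,t}\rho(x,t)>0,\qquad\|\rho(t)-M\|_\infty\le Ce^{-ct},
\end{equation}
with constants that depend in addition on $\min\rho_0$.
\end{theorem}

System \eqref{eq:system} is the moment closure of the Hookean dumbbell
model. In that model the polymers have a distribution $f(x,\xi,t)$,
$\xi\in\mathbb R^2$, and the last two equations of \eqref{eq:system} are
replaced by
\begin{equation}\label{eq:kinetic}
\begin{gathered}
 f_t+\dv_x(uf)+\dv_\xi(\nabla u\,\xi f)
    =\eps\Delta_xf+\frac a2\dv_\xi(\nabla_\xi f+\xi f),\\
 \eta=\int_{\mathbb R^2}f\,\mathrm d\xi,\qquad
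 \sT=k\int_{\mathbb R^2}\xi\otimes\xi\,f\,\mathrm d\xi.
\end{gathered}
\end{equation}

\begin{theorem}[Hookean dumbbells]\label{thm:kinetic}
Let $0\le f_0\in L^1\cap L^\infty(\TT\times\mathbb R^2)$ and
$|\xi|^2f_0\in L^1$. Suppose that $\rho_0,u_0$ and the moments
$\eta_0,\sT_0$ of $f_0$ satisfy the hypotheses of
Theorem~\ref{thm:strong}. Then the first two equations of
\eqref{eq:system}, coupled with \eqref{eq:kinetic} in the sense of
distributions, have exactly one global solution with these data that
satisfies \eqref{eq:class} and
\[
 \rho,f\ge0,\qquad f\in L^\infty(0,T;L^1\cap L^\infty),\qquad
 |\xi|^2f\in L^\infty(0,T;L^1)\qquad(T<\infty).
\]
The conclusions \eqref{eq:uniform}--\eqref{eq:positive} hold for this
solution.
\end{theorem}

\begin{remark}[Comparison with earlier results]
Constantin and Kliegl~\cite{CK} proved global regularity for the
two-dimensional incompressible Oldroyd-B system with stress diffusion;
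see \cite{Inhom} for incompressible fluids of variable density.
For \eqref{eq:system} with constant viscosities in a bounded planar domain,
Barrett, Lu, and S\"uli~\cite{BLS} constructed global weak solutions.
Lu and Zhang~\cite{LZ} obtained local strong solutions and showed that
they continue as long as $\rho$ stays bounded. Global strong solutions are
known near equilibrium, see for instance \cite{WW}, and large spherically
symmetric solutions of a related viscoelastic system are constructed in
\cite{LTWY}. To our knowledge, Theorem~\ref{thm:strong} is the first global
regularity theorem for a multidimensional compressible Oldroyd-B system
with neither smallness nor symmetry.

For Newtonian fluids with $\lambda=\rho^\beta$, global regularity was
proved for $\beta>3$ by Vaigant and Kazhikhov~\cite{VK}, for $\beta>4/3$ by
Huang and Li~\cite{HL}, and for $\beta>1$ by Fan, Jiang, Li, and
L\"u~\cite{FJLL1,FJLL2}. The case $\beta=1$ is due to Li, Liang, and
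Ye~\cite{LLY} in the plane and to Fan, Huang, and Lei~\cite{FHL} on the
torus. Thus \eqref{eq:coeff} contains every power law covered by these
works.
\end{remark}

\begin{remark}[Admissible coefficients and data]
In the Kramers formula $L$ is the number of beads, so $L=2$ for dumbbells.
The Deborah number, the diffusion coefficient $\eps>0$ and the strength of
the coupling are arbitrary. No compatibility condition is needed, and
$\eta_0\log\det\sT_0$ need not be integrable. For example, $\sT_0=0$ is
allowed.
\end{remark}

\begin{remark}[Method]
Let $R$ be the running maximum of $\rho$. The density bound uses a device
of \cite{FJLL1,FJLL2}: after the acceleration estimate is divided by its own
energy, it costs only a power of $R$, and so the supremum estimate of the
effective viscous flux loses only a power of $\log R$. To include $\beta=1$
we use the weight $(R\log R)^{-1}$ of \cite{FHL}, together with the
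subpolynomial density moments and the shift of the energy by a power of $R$
from \cite{LLY}. The underlying identities go back to
\cite{VK,Hoff,Des}, and the logarithmic free energy appears in
\cite{HuLe,BLS}.

The linear law leaves no room for any further power of $R$ in the first-order
energy estimate, so the polymer stress must not produce one. We first
bound all its Lebesgue norms independently of $R$ and of time. We then
combine the energy and acceleration estimates for the coupled system into
one functional, by means of the potential estimate in
Lemma~\ref{lem:potential}.
\end{remark}

\begin{remark}[Cases not covered]
The growth of $\lambda$ and the positivity of $\eps$ are both used
essentially. Nothing is claimed for constant viscosities, for $\beta<1$,
for $\eps=0$, or for domains with boundary.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

Set $\nabla^\perp=(-\partial_2,\partial_1)$ and
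\[
 d=\dv u,\qquad\omega=\curl u=\partial_1u_2-\partial_2u_1,\qquad
 h=2\mu+\lambda,\qquad F=hd-P.
\]
The polymer unknowns and the polymer stress are measured from equilibrium:
\[
 Z=(n,\sU)=(\eta-m,\sT-k\eta I),\qquad
 \Sigma=\sU-\bigl(k(L-1)+\zz(2m+n)\bigr)nI.
\]
With $\theta(r)=2\mu\log r+r^\beta/\beta$, a smooth solution with $\rho>0$
satisfies
\begin{gather}
 D_t\theta(\rho)+P=-F,\label{eq:theta}\\
 \rho\dot u=\nabla F+\mu\nabla^\perp\omega+\dv\Sigma,\label{eq:mom}\\
 \dot Z-\eps\Delta Z+a(0,\sU)=\mathcal B(Z)\nabla u
   :=\bigl(-\eta d,\ \nabla u\,\sT+\sT\nabla u^\top-d\,\sU\bigr).
   \label{eq:Z}
\end{gather}
The coefficient $\mathcal B$ is affine in $Z$. The polynomial $\Sigma(Z)$
has degree at most two, and $\Sigma(0)=0$. Define
\[
\begin{aligned}
 A^2&=\int(hd^2+\mu\omega^2)\dx\ge\mu\|\nabla u\|_2^2,&
 D&=A^2+\|Z\|_{H^1}^2,\\
 y&=\int\rho|\dot u|^2\dx,& Y&=y+\|\Delta Z\|_2^2.
\end{aligned}
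\]

\begin{proposition}\label{prop:main}
Let $C_0\ge2$. Consider a smooth solution of \eqref{eq:system} on $[0,S]$
for which $\rho_0,\eta_0,\sT_0$ are strictly positive and
\[
 M,m\ge C_0^{-1},\qquad
 \|\rho_0\|_\infty+\|(u_0,\eta_0,\sT_0)\|_{H^1}\le C_0.
\]
Then
\begin{equation}\label{eq:main}
 \sup_{t\le S}\bigl(\|\rho\|_\infty+\|(u,Z)\|_{H^1}+\sigma Y\bigr)
 +\int_0^S\bigl(D+Y+\sigma\|\dot u\|_{H^1}^2\bigr)\dt\le C,
\end{equation}
where $C$ depends only on $C_0$ and the constants in \eqref{eq:coeff}.
\end{proposition}

Throughout this section, $C$ and $c$ denote positive constants with this
dependence. After a Galilean transformation we may assume
$\int\rho u\dx=0$. Then $\int\rho\dot u\dx=0$ as well.

The continuity equation keeps $\rho$ positive, and the maximum principle
keeps $\eta$ positive. The matrix $\sT$ also stays positive definite.
Otherwise, at the first time and at a point where $\sT\xi=0$ for a unit
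vector $\xi$, the last equation of \eqref{eq:system} would give
$0\ge\xi\cdot\sT_t\xi\ge ak\eta>0$.

\subsection{Polymer moments and free energy}

\begin{lemma}[Polymer moments]\label{lem:polymer}
For each even integer $p\ge2$,
\begin{equation}\label{eq:Zp}
 \ddt\|Z\|_p^p+c_p\int|Z|^{p-2}\bigl(|Z|^2+|\nabla Z|^2\bigr)\dx
     \le C_pA^2\bigl(1+\|Z\|_p^p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=|Z|^{p/2}$ and multiply \eqref{eq:Z} by $|Z|^{p-2}Z$. Since
$|Z|^{p-1}\le w+w^2$, Ladyzhenskaya's inequality gives
\[
\begin{aligned}
 \frac1p\ddt\|Z\|_p^p+\eps\int|Z|^{p-2}|\nabla Z|^2\dx+a\|\sU\|_p^p
 &\le C\int|\nabla u|(w+w^2)\dx\\
 &\le CA\bigl(1+\|w\|_2\bigr)\|w\|_{H^1}.
\end{aligned}
\]
Define the number $n_*$ by
$|n_*|^{p/2-1}n_*=\int|n|^{p/2-1}n\dx$. We have $\bar n=0$ and
$|n-n_*|^{p/2}\le C\bigl||n|^{p/2-1}n-|n_*|^{p/2-1}n_*\bigr|$.
Hence Poincar\'e's inequality yields
\[
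 \|n\|_p^p\le2^p\|n-n_*\|_p^p\le C\int|n|^{p-2}|\nabla n|^2\dx.
\]
The dissipation therefore controls the integral in \eqref{eq:Zp}, and this
integral controls $\|w\|_{H^1}^2$. Young's inequality finishes the proof.
\end{proof}

Let $B=\sT/(k\eta)$, and set
\[
\begin{aligned}
 \mathcal G=\int\Bigl[&\frac12\rho|u|^2
   +\frac{\rho^\gamma-M^\gamma-\gamma M^{\gamma-1}(\rho-M)}{\gamma-1}
   +\frac k2\eta(\tr B-\log\det B-2)\\
  &+k(L-1)\eta\log\frac\eta m+\zz n^2\Bigr]\dx,\qquad\quad
 \mathcal J=\int\eta\tr(B+B^{-1}-2I)\dx.
\end{aligned}
\]
Each of the five terms in $\mathcal G$ has a nonnegative integral, and
$\mathcal J\ge0$.

\begin{lemma}[Free energy]\label{lem:free}
We have
\begin{equation}\label{eq:free}
 \mathcal G'+A^2+\frac{ak}2\mathcal J\le0,
\end{equation}
and $\mathcal G(1)\le C$ if $S\ge1$. Moreover, for all $p<\infty$,
\begin{equation}\label{eq:basic}
 \sup_{t\le S}\int(\rho|u|^2+\rho^\gamma)\dx+\int_0^SD\dt\le C,\qquad
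 \sup_{t\le S}\|Z\|_p\le C_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I=\int|\nabla\eta|^2/\eta\dx$, so that
$\ddt\int\eta\log\eta\dx=-\int\eta d\dx-\eps\mathcal I$. For
\[
 \mathcal F=\int\Bigl(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}
       +\frac12\tr\sT+kL\eta\log\eta+\zz\eta^2\Bigr)\dx,
\]
the kinetic energy balance and the trace of the stress equation give
\begin{equation}\label{eq:F}
 \mathcal F'+A^2+\eps kL\mathcal I+2\eps\zz\|\nabla\eta\|_2^2
       =\frac{ak}2\int\eta(2-\tr B)\dx\le akm.
\end{equation}
Together with Lemma~\ref{lem:polymer} and Gronwall's inequality, this proves
\eqref{eq:basic} on $[0,\min\{1,S\}]$.

Next let $\Xi=-\int\eta\log\det B\dx$. Its integrand is convex and
homogeneous of degree one in $(\eta,\sT)$, and its derivative in $\sT$ is
$-\eta\sT^{-1}$. The transport terms cancel by homogeneity, and the diffusion
terms have a good sign by convexity. Thus
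\begin{equation}\label{eq:Xi}
 \Xi'\le-2\int\eta d\dx-a\int\eta(\tr B^{-1}-2)\dx.
\end{equation}
Up to a constant,
$\mathcal G=\mathcal F+\frac k2\Xi-k\int\eta\log\eta\dx$. Since $L\ge1$,
\eqref{eq:F} and \eqref{eq:Xi} imply \eqref{eq:free}.

Suppose that $S\ge1$. The bound $\tr B^{-1}\ge2(\det B)^{-1/2}$ and Jensen's
inequality give $\int\eta\tr B^{-1}\dx\ge2me^{\Xi/(2m)}$. By \eqref{eq:Xi},
\[
 \bigl(e^{-\Xi/(2m)}\bigr)'
   \ge a-\bigl(a+m^{-1}\|\eta\|_2\|d\|_2\bigr)e^{-\Xi/(2m)}.
\]
The last coefficient is bounded in $L^1(0,1)$. Hence $\Xi(1)\le C$,
whatever the value of $\Xi(0)$, and so $\mathcal G(1)\le C$. Integrating
\eqref{eq:free} over $[1,S]$ and applying Lemma~\ref{lem:polymer} again
proves \eqref{eq:basic}.
\end{proof}

If $\int\rho v\dx=0$, then
$M|\bar v|\le\|\rho\|_\gamma\|v-\bar v\|_{\gamma/(\gamma-1)}$. Consequently,
\begin{equation}\label{eq:poincare}
 \|u\|_{H^1}\le CA,\qquad\|\dot u\|_{H^1}\le C\|\nabla\dot u\|_2.
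\end{equation}
From \eqref{eq:basic} and the inequalities of Sobolev and Agmon we obtain,
for $p<\infty$,
\begin{equation}\label{eq:Sigma}
\begin{gathered}
 \|\Sigma\|_p\le C_p\min\{1,\|Z\|_{H^1}\},\qquad
 \|\nabla\Sigma\|_p\le C_p\|\Delta Z\|_2,\\
 \|\dot\Sigma\|_2\le C\|\dot Z\|_4,\qquad
 \|Z\|_\infty^2\le C(1+\|\Delta Z\|_2).
\end{gathered}
\end{equation}

\subsection{Elliptic estimates}

Let $R_0\ge2C_0$ be a constant, which will be chosen in
Lemma~\ref{lem:weighted}. Until then, no constant depends on $R_0$. Put
\[
 R(t)=\max\Bigl\{R_0,\sup_{s\le t}\|\rho(s)\|_\infty\Bigr\},\qquad
 \ell=R\log R.
\]
The function $R$ is Lipschitz and nondecreasing. Inequalities that involve
$R'$ hold for almost every $t$.

Let $\Delta^{-1}$ be the inverse Laplacian on functions of mean zero.
By \eqref{eq:mom},
\[
 F=\bar F+G-\Psi,\qquad G=\Delta^{-1}\dv(\rho\dot u),\qquad
 \Psi=\Delta^{-1}\dv\dv\Sigma.
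\]
Calder\'on--Zygmund estimates and \eqref{eq:Sigma} give, for
$2\le p<\infty$,
\begin{equation}\label{eq:elliptic}
\begin{gathered}
 \|\nabla F\|_p+\|\nabla\omega\|_p
      \le C_p(\|\rho\dot u\|_p+\|\Delta Z\|_2),\qquad\|\Psi\|_p\le C_p,\\
 \|\nabla F\|_2+\|\nabla\omega\|_2\le C\sqrt{RY}.
\end{gathered}
\end{equation}
The set $\{\rho\le2M\}$ has measure at least $1/2$, and on it
$|F|\le C(1+|d|)$. Hence $|\bar F|\le C(1+A+\|\nabla F\|_2)$. Since
$\|\Psi\|_\infty\le C\|\nabla\Sigma\|_4$, it follows that
\begin{equation}\label{eq:FG}
 \|F\|_\infty\le\|G\|_\infty+C\bigl(1+A+\sqrt{RY}\bigr).
\end{equation}
For $G$ we use an inequality of Brezis--Gallou\"et type~\cite{BG}. It
requires neither a lower bound for $\rho$ nor any derivative of $\rho$.

\begin{lemma}[Potential estimate]\label{lem:potential}
Let $0\le\rho\le R$, $v\in H^1$ and $G_v=\Delta^{-1}\dv(\rho v)$.
For all $0<r\le s$,
\begin{equation}\label{eq:potential}
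 \|G_v\|_\infty\le C\Bigl(s^{-1}\|G_v\|_2
   +\sqrt{R\log(es/r)}\,\|\sqrt\rho\,v\|_2+Rr\|\nabla v\|_2\Bigr),
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Suppose first that $s\le1/4$. Let
$\Gamma(z)=(2\pi)^{-1}\chi(z)\log|z|$, where $\chi$ is smooth, supported in
the unit disc, and equal to one near the origin. Then $\Delta\Gamma$ is the
Dirac mass plus a smooth function, and $|\nabla\Gamma(z)|\le C/|z|$.
Pairing $\Delta G_v=\dv(\rho v)$ with $\Gamma((\cdot-x)/s)$ gives
\[
 |G_v(x)|\le Cs^{-1}\|G_v\|_2
      +C\int_{|z-x|<s}\frac{\rho|v|}{|z-x|}\,\mathrm dz.
\]
By Cauchy--Schwarz, the region $r<|z-x|<s$ contributes at most
$C\sqrt{R\log(s/r)}\|\sqrt\rho\,v\|_2$.

Let $O$ be the disc $|z-x|<r$, let $v_O$ be the average of $v$ over $O$, and
put $m_O=\int_O\rho\,\mathrm dz$. The Sobolev--Poincar\'e inequality gives
\[
 \int_O\frac{\rho|v-v_O|}{|z-x|}\,\mathrm dz
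    \le CRr^{1/2}\|v-v_O\|_{L^4(O)}\le CRr\|\nabla v\|_2.
\]
Splitting at the radius $(m_O/R)^{1/2}$ shows that
$\int_O\rho|z-x|^{-1}\,\mathrm dz\le C\sqrt{Rm_O}$. Finally,
\[
 |v_O|\sqrt{m_O}\le\|\sqrt\rho\,v\|_2+\sqrt R\,\|v-v_O\|_{L^2(O)}
       \le\|\sqrt\rho\,v\|_2+C\sqrt R\,r\|\nabla v\|_2.
\]
These estimates prove \eqref{eq:potential}. If $s>1/4$, apply the result
with the radii $\min\{r,1/4\}$ and $1/4$, and use
$\|G_v\|_2\le C\sqrt R\,\|\sqrt\rho\,v\|_2$.
\end{proof}

\subsection{Density moments}

Fix $\nu>0$ with $\gamma-2\le\nu<\gamma-1$. If $\beta>1$, we also require
$\nu\ge\gamma-\beta$.

\begin{lemma}\label{lem:moment}
For $0\le t\le S$,
\begin{equation}\label{eq:moment}
 \int\frac{P^2}h\dx\le CR^\nu.
\end{equation}
\end{lemma}

\begin{proof}
If $\beta>1$, then $P/h\le CR^\nu$, and \eqref{eq:basic} suffices.
Let $\beta=1$. Put
\[
 \psi=\Delta^{-1}\dv(\rho u),\qquad
 \mathfrak C=[u_i,\partial_i\partial_j\Delta^{-1}](\rho u_j).
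\]
Then $D_t\psi=G+\mathfrak C$, and \eqref{eq:theta} becomes
\begin{equation}\label{eq:transport}
 D_t(\theta(\rho)+\psi)+P=\mathfrak C+\Psi-\bar F.
\end{equation}
Here $|\bar F|=|\int(\rho d-P)\dx|\le C(1+A)$. Choose an integer
$\kappa\ge2\gamma$ and set
\[
 r=\kappa+1,\qquad\varphi=(\theta(\rho)+\psi)_+,\qquad
 \mathcal M=1+\int\rho\varphi^\kappa\dx.
\]
By Sobolev's inequality and the kinetic energy bound,
$\|\psi\|_{2r}\le C\|\rho u\|_{2r/(r+1)}\le C\|\rho\|_r^{1/2}$. Therefore
\[
 \int\rho|\psi|^\kappa\dx
   \le\|\rho\|_{2r/(r+1)}\|\psi\|_{2r}^\kappa\le C\|\rho\|_r^{1+\kappa/2}.
\]
Since $\rho\le1+\varphi+|\psi|$ and $1+\kappa/2<r$, we deduce
\begin{equation}\label{eq:compare}
 \|\rho\|_r^r\le C\mathcal M,\qquad
 \int\rho|\psi|^\kappa\dx\le C\mathcal M^\varsigma,\qquad
 \varsigma=\frac{1+\kappa/2}r<1.
\end{equation}

Take $p=2r\log R$. H\"older's inequality, the bound
$\|u\|_p\le C\sqrt p\,\|u\|_{H^1}$ and $\|\rho\|_r\ge M$ give
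\[
 \|\rho u\|_r\le\|\rho\|_r^{1-r/p}R^{r/p}\|u\|_p
       \le C\sqrt{\log R}\,A\|\rho\|_r.
\]
The Coifman--Rochberg--Weiss estimate~\cite{CRW} reads
$\|\mathfrak C\|_r\le C\|u\|_{\mathrm{BMO}}\|\rho u\|_r$. Thus
$\|\mathfrak C\|_r\le C\sqrt{\log R}\,A^2\mathcal M^{1/r}$.
Multiply \eqref{eq:transport} by $\kappa\rho\varphi^{\kappa-1}$ and use
\[
 \int\rho\varphi^{\kappa-1}|v|\dx
   \le\mathcal M^{1-1/\kappa}\|\rho\|_r^{1/\kappa}\|v\|_r
   \le C\mathcal M^{1-1/r}\|v\|_r.
\]
This gives
\begin{equation}\label{eq:Mode}
 \mathcal M'+\kappa\int\rho P\varphi^{\kappa-1}\dx
       \le C\bigl(1+\sqrt{\log R}\,A^2\bigr)\mathcal M.
\end{equation}
Since $\gamma>1$, we have
$\varphi\le(1+2\mu)\rho+|\psi|\le\delta P+C_\delta+|\psi|$ for each
$\delta>0$. By \eqref{eq:compare},
\[
 \mathcal M\le\delta\int\rho P\varphi^{\kappa-1}\dx
      +C_\delta\mathcal M^{1-(1-\varsigma)/\kappa},
 \quad\text{and so}\quad
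 \mathcal M\le2\delta\int\rho P\varphi^{\kappa-1}\dx+C_\delta.
\]
For a small fixed $\delta$, \eqref{eq:Mode} now yields
$\mathcal M'+\mathcal M\le C+C\sqrt{\log R}\,A^2\mathcal M$.
Initially $\|\psi\|_\infty\le C\|\rho_0u_0\|_4\le C$, so $\mathcal M(0)\le C$.
As $R$ is nondecreasing, Gronwall's inequality and \eqref{eq:basic} give
$\mathcal M\le C\exp(C\sqrt{\log R})\le CR^\nu$. Since $r\ge2\gamma$,
\eqref{eq:moment} follows from \eqref{eq:compare}.
\end{proof}

\subsection{First-order energy estimate}

Define
\[
 W=\frac12hd^2+\frac\mu2\omega^2-Pd+\Sigma:\nabla u,\qquad
 E=\int W\dx+\frac12\|\nabla Z\|_2^2+KR^\nu.
\]
By \eqref{eq:Sigma} and \eqref{eq:moment},
$|\int(Pd-\Sigma:\nabla u)\dx|\le CR^{\nu/2}A$. We can therefore fix $K$,
independently of $R_0$, so that
\begin{equation}\label{eq:Ecomp}
 E\ge e,\qquad c(D+R^\nu)\le E\le C(D+R^\nu).
\end{equation}

\begin{lemma}\label{lem:energy}
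We have $\|\dot Z\|_2^2\le C(Y+DE)$ and
\begin{equation}\label{eq:energy}
 E'+cY\le C\int|F||\nabla u|^2\dx+CRDE+CE\frac{R'}R.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\int(1+|Z|)^2|\nabla u|^2\dx$. By \eqref{eq:Sigma}, for each
$\delta>0$,
\begin{equation}\label{eq:X}
 X\le C(1+\|\Delta Z\|_2)A^2\le\delta Y+C_\delta DE.
\end{equation}
Equation \eqref{eq:Z} gives
$\|\dot Z\|_2^2\le C(\|\Delta Z\|_2^2+\|Z\|_2^2+X)$, which proves the first
assertion.

We use the identities
\begin{equation}\label{eq:ids}
\begin{gathered}
 \nabla\dot u=D_t\nabla u+(\nabla u)^2,\qquad
 \curl\dot u=\dot\omega+\omega d,\\
 \dot h=-\beta\lambda d,\qquad\dot P=-\gamma Pd.
\end{gathered}
\end{equation}
Multiplying \eqref{eq:mom} by $\dot u$ then gives
\[
\begin{aligned}
 \ddt\int W\dx+y=\int\Bigl[&Wd-\frac\beta2\lambda d^3+\gamma Pd^2
     -F\tr\bigl((\nabla u)^2\bigr)-\mu\omega^2d\\
    &+\dot\Sigma:\nabla u-\Sigma:(\nabla u)^2\Bigr]\dx.
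\end{aligned}
\]
Since $h|d|\le|F|+P$, the right-hand side is at most
\[
 C\int\bigl(|F||\nabla u|^2+Pd^2+\omega^2|d|\bigr)\dx
       +CX+C\|\dot Z\|_2\sqrt X.
\]
We have $\rho\le Ch$ and $\nu\ge\gamma-2$. Together with
\eqref{eq:elliptic}, these give
\[
\begin{gathered}
 \int Pd^2\dx\le CR^{\gamma-1}A^2\le CRDE,\\
 \int\omega^2|d|\dx\le CA^2\|\nabla\omega\|_2\le\delta Y+C_\delta RDE.
\end{gathered}
\]
By \eqref{eq:X} and the first assertion,
$X+\|\dot Z\|_2\sqrt X\le\delta Y+C_\delta DE$.

Next, multiply \eqref{eq:Z} by $-\Delta Z$ to get
\[
 \frac12\ddt\|\nabla Z\|_2^2+\eps\|\Delta Z\|_2^2
   \le C\bigl(A\|\nabla Z\|_2+\sqrt X\bigr)\|\Delta Z\|_2
   \le\delta Y+C_\delta DE.
\]
Add the two estimates, take $\delta$ small, and note that
$(KR^\nu)'\le CER'/R$.
\end{proof}

\subsection{Acceleration estimate}

Put $N_0=\beta+\gamma$, $N=6N_0+2$, and
\[
 H=e+y+\|\dot Z\|_2^2,\qquad\zeta=\frac{\|\nabla\dot u\|_2}{\sqrt H}.
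\]
The definition of $F$ and Lemma~\ref{lem:energy} give
\begin{equation}\label{eq:FH}
 \|F\|_2+\|G\|_2\le CR^{N_0}\sqrt E,\qquad H\le C(Y+E^2).
\end{equation}

\begin{lemma}\label{lem:acc}
We have
\begin{gather}
 \|\nabla u\|_4^4\le CR^{2N_0+1}E(Y+D),\label{eq:four}\\
 H'+c\|\nabla\dot u\|_2^2\le CR^{4N_0+1}E(Y+DE),\label{eq:acc}\\
 (\log H)'+c\zeta^2\le CR^{N-1}\Bigl(\frac YE+D\Bigr).\label{eq:logH}
\end{gather}
\end{lemma}

\begin{proof}
From $2\mu|d|\le|F-\bar F|+|\bar F|+R^\gamma$ we obtain
\[
 \|d\|_4^4\le C\int d^2\bigl(|F-\bar F|^2+\bar F^2+R^{2\gamma}\bigr)\dx.
\]
By Young's and Ladyzhenskaya's inequalities,
\[
 \|d\|_4^4\le C\|F\|_2^2\|\nabla F\|_2^2+C(\bar F^2+R^{2\gamma})A^2,\qquad
 \|\omega\|_4^4\le CA^2\|\nabla\omega\|_2^2.
\]
Now \eqref{eq:four} follows from \eqref{eq:elliptic}, \eqref{eq:FH} and
$\|\nabla u\|_4\le C(\|d\|_4+\|\omega\|_4)$.

For any smooth vector field $v$,
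\begin{equation}\label{eq:commute}
 (D_t+d)\dv v=\dv\bigl(\dot v+dv-(v\cdot\nabla)u\bigr).
\end{equation}
Write \eqref{eq:mom} as $\rho\dot u=\dv(FI+\mu\omega J+\Sigma)$, where $J$ is
the rotation by $\pi/2$. Apply $D_t+d$ and use \eqref{eq:commute} in each
row. By \eqref{eq:ids},
\[
\begin{gathered}
 \rho D_t\dot u=\dv\bigl(h(\dv\dot u)I+\mu(\curl\dot u)J+\mathcal Q\bigr),\\
 |\mathcal Q|\le C\bigl(h|\nabla u|^2+P|\nabla u|
       +|\Sigma||\nabla u|+|\dot\Sigma|\bigr).
\end{gathered}
\]
Multiplication by $\dot u$ and \eqref{eq:Sigma} give
\[
 y'+\mu\|\nabla\dot u\|_2^2\le C\|\mathcal Q\|_2^2
   \le CR^{2N_0}\bigl(\|\nabla u\|_4^4+D\bigr)+C\|\dot Z\|_4^2.
\]
Applying the same operator to \eqref{eq:Z} gives
$(D_t+d)\dot Z-\eps\Delta\dot Z=\dv\mathcal Q_1+\mathcal Q_2$, where
\[
\begin{gathered}
 |\mathcal Q_1|\le C|\nabla u||\nabla Z|,\\
 |\mathcal Q_2|\le C(1+|\nabla u|)|\dot Z|
    +C(1+|Z|)\bigl(|\nabla\dot u|+|\nabla u|^2+|\nabla u|\bigr).
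\end{gathered}
\]
Multiply by $\dot Z$ and use $\|Z\|_4\le C$. This yields
\[
\begin{aligned}
 \ddt\|\dot Z\|_2^2+\eps\|\nabla\dot Z\|_2^2
 \le{}&\frac\mu2\|\nabla\dot u\|_2^2+C(1+A)\|\dot Z\|_4^2\\
 &+C\bigl(\|\nabla u\|_4^4+\|\nabla Z\|_4^4+A^2\bigr).
\end{aligned}
\]
Here $\|\nabla Z\|_4^4\le CEY$ and
$C(1+A)\|\dot Z\|_4^2\le\eps\|\nabla\dot Z\|_2^2+CE\|\dot Z\|_2^2$.
Adding the two differential inequalities and using \eqref{eq:four} and
Lemma~\ref{lem:energy} proves \eqref{eq:acc}.

Finally, multiply \eqref{eq:mom} by $u$ and \eqref{eq:Z} by $Z$.
By \eqref{eq:basic} and \eqref{eq:moment},
\[
 A^2\le CR^{\nu/2}A+C\sqrt y,\qquad
 \|\nabla Z\|_2^2\le C\bigl(\|\dot Z\|_2+A\bigr).
\]
Hence $E^2\le CR^{2\nu}H\le CR^{2N_0}H$. Dividing \eqref{eq:acc} by $H$ gives
\eqref{eq:logH}.
\end{proof}

\subsection{Upper bound for the density}

Set
\[
 \mathcal V=\frac{\log E+R^{-N}\log H}\ell,\qquad
 g=D+\frac1\ell\Bigl(\frac YE+\frac{\zeta^2}{R^N}\Bigr).
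\]

\begin{lemma}[Weighted flux estimate]\label{lem:weighted}
One can choose $R_0$, depending only on $C_0$ and the constants in
\eqref{eq:coeff}, so that
\begin{gather}
 \mathcal V'+cg\le CD+C\frac{R'}{R^2},\label{eq:V}\\
 \|F\|_\infty\le R^\gamma+C\ell g.\label{eq:Fsup}
\end{gather}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:potential} with
\[
 v=\dot u,\qquad s=R^{N_0}\sqrt{E/H},\qquad r=R^{-N-1}\sqrt{E/H}.
\]
The ratio $s/r$ is a fixed power of $R$. By \eqref{eq:FH},
\[
 \|G\|_\infty\le C\bigl(\sqrt H+\sqrt{\ell y}+R^{-N}\sqrt E\,\zeta\bigr).
\]
Combining this with \eqref{eq:FG} and \eqref{eq:FH}, we find
\begin{equation}\label{eq:key}
 \|F\|_\infty\le C\bigl(\sqrt{\ell Y}+E+R^{-N}\sqrt E\,\zeta\bigr).
\end{equation}
Since $A^4\le CDE$, it follows that
\[
 \int|F||\nabla u|^2\dx\le C\|F\|_\infty A^2
     \le\delta Y+C_\delta\ell DE+CR^{-2N}E\zeta^2.
\]
Insert this in \eqref{eq:energy} and divide by $E$:
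\[
 (\log E)'+c\frac YE\le C\ell D+CR^{-2N}\zeta^2+C\frac{R'}R.
\]
Add $R^{-N}$ times \eqref{eq:logH} and divide by $\ell$. The weights
$\ell^{-1}$ and $\ell^{-1}R^{-N}$ are nonincreasing, and both logarithms are
positive. Therefore
\[
 \mathcal V'+\frac1\ell\Bigl[\Bigl(c-\frac CR\Bigr)\frac YE
      +\Bigl(c-\frac C{R^N}\Bigr)\frac{\zeta^2}{R^N}\Bigr]
      \le CD+C\frac{R'}{R^2}.
\]
This gives \eqref{eq:V} when $R_0$ is large.

By the definition of $g$ and \eqref{eq:Ecomp},
\[
 \sqrt{\ell Y}+R^{-N}\sqrt E\,\zeta\le2\ell\sqrt{gE},\qquad
 E\le C(g+R^\nu).
\]
Thus \eqref{eq:key} implies
\[
 \|F\|_\infty\le C\ell g+C\ell R^{\nu/2}\sqrt g+CR^\nu
    \le C\ell\bigl(1+\ell R^{\nu-\gamma}\bigr)g+\tfrac12R^\gamma+CR^\nu.
\]
The factor $\ell R^{\nu-\gamma}$ is bounded because $\nu<\gamma-1$. Also
$CR^\nu\le R^\gamma/2$ when $R_0$ is large. This proves \eqref{eq:Fsup}.
\end{proof}

From now on $R_0$ is fixed, and constants may depend on it.

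\begin{lemma}[The initial layer]\label{lem:initial}
There is $\tau\in(0,1]$, depending only on $C_0$ and the constants in
\eqref{eq:coeff}, such that $R=R_0$ on $[0,t_1]$, where
$t_1=\min\{\tau,S\}$. Moreover,
\begin{equation}\label{eq:layer}
 \sup_{t\le t_1}(E+tH)+\int_0^{t_1}\bigl(Y+t\|\nabla\dot u\|_2^2\bigr)\dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $[0,t_*]$ be the largest subinterval of $[0,\min\{1,S\}]$ on which
$R=R_0$. On this interval \eqref{eq:FH} and \eqref{eq:four} give
\[
 \int|F||\nabla u|^2\dx\le\|F\|_2\|\nabla u\|_4^2\le CE\sqrt{Y+D}.
\]
Hence \eqref{eq:energy} reduces to $E'+cY\le CE^2$. We have $E(0)\le C$ and,
by \eqref{eq:basic}, $\int_0^{t_*}E\dt\le C$. So $E$ is bounded, and $Y$ and
$H$ are bounded in $L^1(0,t_*)$. Multiplying \eqref{eq:acc} by $t$ and
integrating proves \eqref{eq:layer} with $t_*$ in place of $t_1$.

Lemma~\ref{lem:potential} with $s=1$ and $r=t$, together with
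\eqref{eq:FG}, gives
\[
 \|F\|_\infty\le C\bigl(1+\sqrt{Y\log(e/t)}+t\|\nabla\dot u\|_2\bigr).
\]
Integrating \eqref{eq:theta} along particle paths, we conclude that
\[
 \theta(\|\rho(t)\|_\infty)\le\theta(C_0)+C\sqrt{t\log(e/t)},\qquad t\le t_*.
\]
Choose $\tau$ so that the right-hand side is less than $\theta(R_0)$ for
$t\le\tau$. By continuity, $t_*\ge t_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that $S>\tau$. Lemma~\ref{lem:initial} gives $\mathcal V(\tau)\le C$.
Since $\int_\tau^SR'R^{-2}\dt\le R_0^{-1}$, \eqref{eq:V} and
\eqref{eq:basic} imply
\begin{equation}\label{eq:gint}
 \sup_{\tau\le t\le S}\mathcal V+\int_\tau^Sg\dt\le C.
\end{equation}
Consider a time $t$ at which $R'(t)$ exists and is positive. Then
$R(t)=\rho(x,t)$ at some maximum point $x$ of $\rho(\cdot,t)$. As
$\rho(x,s)\le R(s)$ for $s<t$, we have
$R'(t)\le\rho_t(x,t)=\dot\rho(x,t)$. Because $\beta\ge1$, we also have
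$\theta'(R)\ge1$. Hence \eqref{eq:theta} and \eqref{eq:Fsup} give
\[
 R'\le\theta'(R)R'\le\|F\|_\infty-R^\gamma\le CgR\log R.
\]
It follows that $(\log\log R)'\le Cg$ almost everywhere. By \eqref{eq:gint},
$R(S)\le C$.

With $R$ bounded, \eqref{eq:gint} gives
\[
 \sup_{\tau\le t\le S}(E+H)
       +\int_\tau^S\bigl(Y+\|\nabla\dot u\|_2^2\bigr)\dt\le C.
\]
Combine this with \eqref{eq:layer}, which alone suffices if $S\le\tau$.
Once $E$ is bounded, \eqref{eq:Z} and the first inequality in \eqref{eq:X}
show that $Y\le CH$. In view of \eqref{eq:basic} and \eqref{eq:poincare},
this proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}

\subsection{Gradient of the density}

Consider a solution as in Proposition~\ref{prop:main}, with $S\le T$. Set
\[
 \Lambda=1+\|\nabla F\|_q+\|\nabla\omega\|_q.
\]
By \eqref{eq:elliptic} and interpolation between $L^2$ and $L^{2q}$,
\[
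 \Lambda\le C_q\Bigl(1+\sqrt Y+t^{-\frac{q-2}{2(q-1)}}\,
     y^{\frac1{2(q-1)}}\bigl(\sqrt t\,\|\dot u\|_{H^1}\bigr)^{\frac{q-2}{q-1}}\Bigr).
\]
The product of the last two factors is bounded in $L^2(0,S)$ by
\eqref{eq:main}. H\"older's inequality therefore gives
\begin{equation}\label{eq:Lambda}
 \int_0^S\bigl(\Lambda^{1+1/(2q)}+t\Lambda^2\bigr)\dt\le C_{q,T}.
\end{equation}

Following \cite{VK}, let $\Phi=h\nabla\rho$. Differentiate the continuity
equation and substitute $h\nabla d=\nabla F+\nabla P-d\nabla\lambda$. The
terms containing $\lambda'$ cancel, and
\[
 \dot\Phi+\nabla u^\top\Phi+d\Phi+\rho\nabla F+\rho\nabla P=0.
\]
Since $\beta,\gamma\ge1$ and $\rho$ is bounded, we obtain
\[
\begin{gathered}
 \ddt\|\Phi\|_q\le C(1+\|\nabla u\|_\infty)\|\Phi\|_q+C\Lambda,\\
 \|d\|_\infty+\|\omega\|_\infty\le C\Lambda,\qquad
 \|\nabla^2u\|_q\le C\Lambda(1+\|\Phi\|_q).
\end{gathered}
\]
The Beale--Kato--Majda type inequality (see \cite{HLX} and
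\cite[Section~2]{FHL})
\[
 \|\nabla u\|_\infty\le C(\|d\|_\infty+\|\omega\|_\infty)
       \log(e+\|\nabla^2u\|_q)+C\|\nabla u\|_2+C
\]
then yields
\[
 \ddt\log(e+\|\Phi\|_q)\le C\Lambda\log(e+\Lambda)\log(e+\|\Phi\|_q).
\]
The coefficient is integrable by \eqref{eq:Lambda}. Consequently,
\begin{equation}\label{eq:high}
 \|\rho\|_{W^{1,q}}\le C_T,\qquad\|u\|_{W^{2,q}}\le C_T\Lambda,\qquad
 \|u\|_{H^2}\le C_T(1+\sqrt Y),
\end{equation}
where $C_T$ also depends on $q$ and $\|\rho_0\|_{W^{1,q}}$. For the last
bound we used
$\|d\nabla\lambda\|_2\le C_T\|d\|_{2q/(q-2)}\le C_T(1+\|F\|_{H^1})$.

\subsection{Smooth positive solutions}

Where $\rho>0$, \eqref{eq:system} is a symmetric hyperbolic--parabolic
system, hyperbolic in $\rho$ and strongly parabolic in $(u,\eta,\sT)$.
We use the classical local theory for such systems~\cite{VH,Kaw}, whose
proof is unchanged on the torus. For an integer $s\ge3$ and $H^s$ data with
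$\min\rho_0>0$, it gives a unique solution in $C([0,T_0];H^s)$ with
$(u,\eta,\sT)\in L^2(0,T_0;H^{s+1})$. The time $T_0$ is bounded below in terms
of the $H^s$ norm of the data and $\min\rho_0$.

Take smooth data with $\rho_0,\eta_0,\sT_0$ strictly positive. Fix $s\ge6$,
which is enough for the computations above, and suppose that the maximal time
$T^*$ is finite. By \eqref{eq:main}, \eqref{eq:Lambda} and \eqref{eq:high}
with $q=4$, on the interval $[T^*/2,T^*)$ we have
\[
 \rho\in L^\infty W^{1,4},\qquad u,Z\in L^\infty H^2,\qquad
 u\in L^2W^{2,4}.
\]
In particular $d\in L^1L^\infty$, so $\rho$ is bounded away from zero.
Constants in this subsection may depend on these bounds and on $s$.

Write the momentum equation as
\[
 u_t-\rho^{-1}\bigl(\mu\Delta u+(\mu+\lambda)\nabla d\bigr)
   =-u\cdot\nabla u+\rho^{-1}(d\nabla\lambda-\nabla P+\dv\Sigma).
\]
Apply $\partial^\alpha$, $|\alpha|\le s-1$, to this equation and to
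\eqref{eq:Z}. We use Moser's composition estimate and the inequalities
\[
\begin{aligned}
 \|[\partial^\alpha,v]w\|_2&\le C\bigl(\|\nabla v\|_4\|w\|_{W^{s-2,4}}
        +\|v\|_{W^{s-1,4}}\|w\|_4\bigr),\\
 \|v\nabla w\|_{H^{s-1}}&\le C\bigl(\|v\|_{W^{1,4}}\|w\|_{H^s}
        +\|v\|_{W^{s-1,4}}\|\nabla w\|_4\bigr).
\end{aligned}
\]
They show that all commutators and lower order terms have $L^2$ norm at most
\[
 C\|u\|_{W^{s,4}}+C(1+\|u\|_{W^{2,4}})\sqrt{\mathcal N},\qquad
 \mathcal N=\|\rho\|_{H^s}^2+\|(\nabla u,\nabla Z)\|_{H^{s-1}}^2.
\]
Multiply the differentiated equations by $-\Delta\partial^\alpha u$ and
$-\Delta\partial^\alpha Z$. With $w=\partial^\alpha u$ and
$b=(\mu+\lambda)/\rho$, the second-order term containing $b$ satisfies
\[
\begin{aligned}
 \int b\nabla\dv w\cdot\Delta w\dx
 &=\int\bigl(b|\nabla\dv w|^2-\dv w\,\nabla b\cdot\nabla^\perp\curl w\bigr)\dx\\
 &\ge-C\|u\|_{W^{s,4}}\|u\|_{H^{s+1}}.
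\end{aligned}
\]
The continuity equation gives
\[
 \ddt\|\rho\|_{H^s}^2\le C\|\nabla u\|_\infty\|\rho\|_{H^s}^2
       +C\|u\|_{H^{s+1}}\|\rho\|_{H^s}.
\]
Since $\|u\|_{W^{s,4}}^2\le C\|u\|_{H^s}\|u\|_{H^{s+1}}$, the dissipation
absorbs all occurrences of $\|u\|_{H^{s+1}}$. We arrive at
$\mathcal N'\le C(1+\|u\|_{W^{2,4}}^2)\mathcal N$. Thus the $H^s$ norm remains
bounded up to $T^*$, and the local theory extends the solution beyond $T^*$.
This contradiction shows that $T^*=\infty$. As $s$ is arbitrary, the solution
is smooth.

\subsection{Data with vacuum}

Let $\chi_j$ be standard nonnegative mollifiers. Consider the global smooth
solutions $(\rho^j,u^j,\eta^j,\sT^j)$ with data
\[
 \bigl(\rho_0*\chi_j+j^{-1},\ u_0*\chi_j,\ \eta_0*\chi_j+j^{-1},\
       \sT_0*\chi_j+j^{-1}I\bigr).
\]
They satisfy \eqref{eq:main}, \eqref{eq:Lambda} and \eqref{eq:high}
uniformly in $j$. These bounds, the equations and Lemma~\ref{lem:energy}
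show that
\[
 \rho^j_t,\qquad(\rho^ju^j)_t,\qquad\sqrt t\,u^j_t,\qquad
 \eta^j_t,\qquad\sT^j_t
\]
are bounded in $L^2(0,T;L^2)$, and that $\rho^ju^j$ is bounded in
$L^\infty(0,T;H^1)$. By the Aubin--Lions lemma and a diagonal argument, a
subsequence satisfies, for every $T$,
\[
\begin{gathered}
 \rho^j\to\rho\quad\text{in }C(\TT\times[0,T]),\qquad
 (u^j,\eta^j,\sT^j)\to(u,\eta,\sT)\quad\text{in }L^2(0,T;H^1),\\
 (\rho^ju^j,\eta^j,\sT^j)\to(\rho u,\eta,\sT)\quad\text{in }C([0,T];L^2).
\end{gathered}
\]
For $u^j$, compactness is first obtained on $[t_0,T]$ with $t_0>0$, and the
$L^\infty H^1$ bound controls the remaining interval.

These convergences identify every nonlinear term in \eqref{eq:system}. They
preserve the initial data and the signs of $\rho,\eta,\sT$. Weak lower
semicontinuity gives \eqref{eq:class} and \eqref{eq:uniform}. The continuity
of $(\eta,\sT)$ in $H^1$ follows from the bounds in
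$L^2(0,T;H^2)\cap H^1(0,T;L^2)$.

\subsection{Uniqueness}

Take two solutions in the class \eqref{eq:class} with the same data. Let
\[
 r=\rho_1-\rho_2,\qquad w=u_1-u_2,\qquad V=Z_1-Z_2.
\]
From $r_t+\dv(ru_2)=-\dv(\rho_1w)$, with $\nabla u_2\in L^1L^\infty$ and
$\rho_1\in L^\infty W^{1,q}$, we get
\begin{equation}\label{eq:r}
 \|r(t)\|_2^2\le Ct\int_0^t\|w\|_{H^1}^2\ds.
\end{equation}
The other differences solve
\[
\begin{aligned}
 &\rho_1(w_t+u_1\cdot\nabla w)-\mu\Delta w-\nabla((\mu+\lambda_1)\dv w)\\
 &\qquad=-r\dot u_2-\rho_1w\cdot\nabla u_2
    +\nabla\bigl((\lambda_1-\lambda_2)d_2-P_1+P_2\bigr)
    +\dv(\Sigma_1-\Sigma_2),\\
 &V_t+u_1\cdot\nabla V-\eps\Delta V+a(0,\sU_1-\sU_2)\\
 &\qquad=-w\cdot\nabla Z_2+\mathcal B(Z_1)\nabla w
    +\bigl(\mathcal B(Z_1)-\mathcal B(Z_2)\bigr)\nabla u_2,
\end{aligned}
\]
where $\dot u_2=(u_2)_t+u_2\cdot\nabla u_2$. Multiply by $w$ and $V$. The
functions $P$ and $\lambda$ are Lipschitz on bounded sets, and
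$\|w\|_{H^1}\le C(\|\nabla w\|_2+\|\sqrt{\rho_1}\,w\|_2)$. Hence
$\mathcal U=\|\sqrt{\rho_1}\,w\|_2^2+\|V\|_2^2$ satisfies, for $t>0$,
\[
 \mathcal U'+c\|w\|_{H^1}^2\le g_1\mathcal U+g_2\|r\|_2^2,
\]
where
\[
 g_1=C\sum_{i=1}^2\bigl(1+\|\nabla u_i\|_\infty+\|Z_i\|_{H^2}^2\bigr),\qquad
 g_2=C\bigl(1+\|\dot u_2\|_4^2+\|\nabla u_2\|_\infty^2\bigr).
\]
By \eqref{eq:class}, $g_1$ and $tg_2$ belong to $L^1(0,T)$. Moreover,
$\mathcal U(t)\to0$ as $t\to0$, because
\[
 \int\rho_1|w|^2\dx=\int(\rho_1u_1-\rho_2u_2-ru_2)\cdot w\dx.
\]
Insert \eqref{eq:r} and apply Gronwall's inequality to
$\mathcal U+c\int_0^t\|w\|_{H^1}^2\ds$. This gives $w=0$ and $V=0$, and then
$r=0$. Theorem~\ref{thm:strong} is proved.

\section{Large-time behavior}

It suffices to prove Theorem~\ref{thm:long} for smooth positive solutions,
with constants that depend only on the stated quantities. The estimates then
pass to the limit constructed above. We again work in the frame where
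$u_*=0$.

\subsection{Relaxation to equilibrium}

Let $\phi=\Delta^{-1}(\rho-M)$ and $\mathcal K=\int\rho u\cdot\nabla\phi\dx$.
With $\psi=\Delta^{-1}\dv(\rho u)=-\phi_t$, the momentum equation gives
\[
 \mathcal K'=\int(P-M^\gamma-hd)(\rho-M)\dx
    +\int(\rho u\otimes u-\Sigma):\nabla^2\phi\dx-\|\nabla\psi\|_2^2.
\]
We have $(P-M^\gamma)(\rho-M)\ge M^{\gamma-1}(\rho-M)^2$. Since $\rho$ is
bounded, \eqref{eq:poincare} and \eqref{eq:Sigma} imply
\[
 \mathcal K'\ge c\|\rho-M\|_2^2-CD.
\]
By \eqref{eq:Zp} and \eqref{eq:basic},
$\ddt\|Z\|_2^2+c\|Z\|_{H^1}^2\le CA^2$. Combining these inequalities with
\eqref{eq:free}, we find for a small fixed $\delta>0$ that
\[
 \mathcal L=\mathcal G+\delta\|Z\|_2^2-\delta^2\mathcal K
 \quad\text{satisfies}\quad
 \mathcal L'+c\bigl(D+\mathcal J+\|\rho-M\|_2^2\bigr)\le0.
\]
On the bounded range of $\rho$, the second term in $\mathcal G$ is comparable
to $(\rho-M)^2$. Hence $|\mathcal K|\le C\mathcal G$, and $\mathcal L$ is
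comparable to $\mathcal G+\|Z\|_2^2$ if $\delta$ is small. Furthermore,
$-\log\det B\le\tr B^{-1}-2$ and $\int\eta\log(\eta/m)\dx\le\|n\|_2^2/m$.
Thus
\[
 \mathcal L\le C\bigl(D+\mathcal J+\|\rho-M\|_2^2\bigr).
\]
Since $\mathcal L(1)\le C$ by Lemma~\ref{lem:free}, we obtain
\begin{equation}\label{eq:L2decay}
 \|\rho(t)-M\|_2^2+\|Z(t)\|_2^2+\int_t^\infty D\ds\le Ce^{-ct},\qquad t\ge1.
\end{equation}

For $t\ge1$, \eqref{eq:main} and \eqref{eq:elliptic} bound $Z$ in $H^2$ and
$F,\omega$ in $H^1$. So $\|(u,Z)\|_{W^{1,p}}\le C_p$ for every $p<\infty$.
By \eqref{eq:ids},
\[
 \Bigl|\ddt\|\nabla u\|_2^2\Bigr|
       \le C\|\nabla u\|_2\bigl(\|\nabla\dot u\|_2+\|\nabla u\|_4^2\bigr).
\]
Averaging over $[t,t+1]$ and using \eqref{eq:main} and \eqref{eq:L2decay}
gives
\[
 \|\nabla u(t)\|_2^2\le C\int_t^{t+1}D\ds
     +C\Bigl(\int_t^{t+1}D\ds\Bigr)^{1/2}\le Ce^{-ct}.
\]
Interpolation with the uniform bounds now proves \eqref{eq:decay}.

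\subsection{Initial density without vacuum}

Put $\widetilde F=F+M^\gamma$. For $t\ge1$, \eqref{eq:decay} gives
$\|\widetilde F\|_2\le Ce^{-ct}$, while \eqref{eq:main} and
\eqref{eq:elliptic} give
$\int_t^{t+1}\|\widetilde F\|_{W^{1,4}}^2\ds\le C$. Use the inequality
$\|\widetilde F\|_\infty\le C\|\widetilde F\|_2^{1/3}
\|\widetilde F\|_{W^{1,4}}^{2/3}$ on each unit interval, and
\eqref{eq:Lambda} with $q=4$ on $[0,1]$. This yields
\begin{equation}\label{eq:tail}
 \int_t^\infty\|\widetilde F\|_\infty\ds\le Ce^{-ct},\qquad t\ge0.
\end{equation}
The functions $\theta(\rho)-\theta(M)$ and $P-M^\gamma$ have the same sign.
Therefore \eqref{eq:theta} implies
\[
 D_t|\theta(\rho)-\theta(M)|+|P-M^\gamma|\le\|\widetilde F\|_\infty.
\]
If $\min\rho_0>0$, then $\theta(\rho)$ is bounded by \eqref{eq:tail}, and so
$\rho$ stays in a compact subset of $(0,\infty)$. On that set
$|P-M^\gamma|\ge c|\theta(\rho)-\theta(M)|$. Integrating along particle paths
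over $[t/2,t]$ and using \eqref{eq:tail} proves \eqref{eq:positive}.

\section{Proof of Theorem~\ref{thm:kinetic}}

As in the incompressible case~\cite{BS}, we solve the closed moment system
first. Let $(\rho,u,\eta,\sT)$ be the solution of Theorem~\ref{thm:strong}.
For this $u$, the first line of \eqref{eq:kinetic} is a linear
Fokker--Planck equation with constant diffusion and with drift
\[
 \mathbf b=\bigl(u,\ \nabla u\,\xi-\tfrac a2\xi\bigr).
\]
By \eqref{eq:class},
\[
 \mathbf b\in L^1(0,T;W^{1,q}_{\rm loc}),\qquad
 \frac{\mathbf b}{1+|\xi|}\in L^1(0,T;L^\infty),\qquad
 \dv\mathbf b=2d-a\in L^1(0,T;L^\infty).
\]
Under these three conditions, the DiPerna--Lions theory gives a unique
distributional solution $f\in L^\infty(0,T;L^1\cap L^\infty)$ with datum
$f_0$, and $f\ge0$; see \cite{DL,LBL}. A constant diffusion commutes with
mollification, so the argument of \cite{DL} applies without change.
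Testing with $(1+|\xi|^2)/(1+\delta|\xi|^2)$, applying Gronwall's inequality
and letting $\delta\to0$ gives $|\xi|^2f\in L^\infty(0,T;L^1)$.

Now test with $\chi(\xi/j)$ and $k\chi(\xi/j)\,\xi\otimes\xi$, where $\chi$ is
a cutoff, multiplied by smooth functions of $(x,t)$. As $j\to\infty$,
dominated convergence shows that the moments of $f$ solve the last two
equations of \eqref{eq:system}. Their difference $V$ from $(\eta,\sT)$ lies in
$L^\infty(0,T;L^1)$ and has zero initial value. Duhamel's formula gives
\[
 \|V(t)\|_1\le C\int_0^t\bigl((t-s)^{-1/2}\|u\|_\infty
       +1+\|\nabla u\|_\infty\bigr)\|V\|_1\ds.
\]
Since $u\in L^4(0,T;L^\infty)$ and $\nabla u\in L^1(0,T;L^\infty)$, we
conclude that $V=0$. Hence $(\rho,u,f)$ solves the kinetic model.

Conversely, the same moment computation shows that any solution in the
stated class solves \eqref{eq:system}. Its velocity and density are then
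determined by Theorem~\ref{thm:strong}, and $f$ is determined by uniqueness
for the linear equation. \qed

\end{document}
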